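\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ot}{\tilde O}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sumo}{\sideset{}{^\circ}\sum}

\begin{document}

\title{Peak density of a harmonically trapped repulsive Bose gas at the condensation threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the density of a cloud of $N$ repulsive bosons, hard spheres included, in an isotropic harmonic trap close to the Bose-Einstein threshold. For a grand canonical ideal gas, the ground state is known to raise the peak degeneracy parameter from 2.612 to 6.24. We prove that this value is the end point of a crossover governed by $\gamma\simeq(a/\lambda)\sqrt{N/\zeta(3)}$, where $a$ is the scattering length and $\lambda$ the thermal wavelength. For bounded $\gamma$ we obtain the density at every point and the statistics of the ground-state population, in the canonical and grand canonical ensembles, with an error $O(N^{-1/6+\delta})$ for any $\delta>0$. At fixed atom number the degeneracy parameter at threshold is $\zeta(3/2)+\sqrt{8\pi/(3+\pi^2\gamma)}$. In both ensembles Einstein's value is recovered as $\gamma$ increases.
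\end{abstract}

Einstein's criterion places the condensation of a Bose gas at the point where the degeneracy parameter $\rho\lambda^3$ reaches $\zeta(3/2)\approx2.612$. In a harmonic trap it is usually applied to the density at the centre \cite{review}. The resulting temperature is then corrected for the finite atom number \cite{finite} and for the interactions \cite{gps,arnold}. Hoppeler, Viana Gomes and Boiron \cite{hvb} found that the criterion itself fails for the trapped ideal gas. At threshold the ground state holds only about $\sqrt N$ atoms, but it is so narrow that $\rho(0)\lambda^3$ tends to $\zeta(3/2)+2\sqrt{2\zeta(2)}\approx6.24$ in the grand canonical ensemble. They argued that interactions must be treated jointly with the finite size, and left this problem open.

The critical region of the ideal gas has since been described in detail, and the ensembles are known to disagree there \cite{kocharovsky}. With interactions, the closest work we know is that of Xiong {\it et al.} \cite{xiong}. They approximate the canonical condensate population by inserting a first-order pseudopotential energy in the Boltzmann factor, and the interaction parameter used below already appears in their formulas. Path-integral simulations are also available \cite{krauth}. Among rigorous results, Deuchert, Seiringer and Yngvason \cite{dsy} treat trapped atoms with hard cores when $a/\sigma\sim1/N$, where $\sigma$ is the oscillator length. They obtain the one-body density matrix up to $o(N)$ atoms, which does not resolve the threshold. The temperature shift \cite{ds}, a quartic one-mode law for the condensate of a homogeneous gas \cite{dnn} and classical field limits \cite{fields} have been proved for soft potentials in scalings of mean-field type. Recent results on the homogeneous dilute gas concern condensation at low temperature and upper bounds on the critical temperature \cite{recent}. None of these theorems gives the density of a trapped gas at threshold.

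We will derive this density from the many-body Hamiltonian, for any repulsive potential of range $O(\sigma N^{-2/3})$. The scattering length may thus be $N^{1/3}$ times larger than in Ref.~\cite{dsy}, and we will see that the whole passage from 6.24 to 2.612 takes place on this scale. We first define the threshold and guess the answer from a Hartree-Fock argument. We then prove that the guess is asymptotically exact, and finally discuss the peak density.

\medskip

The Hamiltonian is
\[
H=\sum_i\Big(-\frac{\hbar^2}{2m}\nabla_i^2+\frac12m\omega^2r_i^2-\frac32\hbar\omega\Big)+\sum_{i<j}v(|\mathbf r_i-\mathbf r_j|).
\]
The potential $v$ is measurable, takes values in $[0,\infty]$ and vanishes beyond a distance $R$. Its scattering length obeys $0\le a\le R$. An unbounded $v$ is understood as the increasing limit of its bounded truncations. We consider the canonical ensemble (CE) with $N$ atoms and the grand canonical ensemble (GCE) with mean atom number $N$. As in Ref.~\cite{hvb}, we write $\tau=\hbar\omega/k_BT$, $\sigma=\sqrt{\hbar/m\omega}$ and $\lambda=\sigma\sqrt{2\pi\tau}$. We also set
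\[
\eps=\tau^{3/2},\qquad \gamma=\frac{a}{\lambda\eps},\qquad \kappa=4\zeta(3/2)\gamma,\qquad Z_\ell=(1-e^{-\tau\ell})^{-3}.
\]
Near the transition $\eps\simeq\sqrt{\zeta(3)/N}$ and $\gamma\simeq0.353\,N^{2/3}a/\sigma$.

We define the threshold atom number $N^*$ by
\begin{equation}
N^*=\bar N+\frac{\zeta(2)\kappa}{\eps},\qquad
\bar N=\sum_{\ell\ge1}(Z_\ell-1)-\frac{2S\gamma}{\eps},\qquad
S=\sum_{j,k\ge1}\frac{1}{(jk)^{3/2}(j+k)^{1/2}}.
\label{threshold}
\end{equation}
For $a=0$ this is the saturated population of the excited states, which defines the transition in Ref.~\cite{hvb}. The terms linear in $\gamma$ are the usual mean-field shift, $\delta T/T\approx-3.426\,a/\lambda$ \cite{gps,arnold}. The distance to threshold is measured by $\Delta=\eps(N-N^*)$.

Let us begin with the heuristic picture, in units of $k_BT$. Suppose that the oscillator ground state contains $u/\eps$ atoms. In the Hartree-Fock approximation their mutual energy is $\gamma u^2$, and their interaction with the saturated thermal cloud is $\kappa u$. At chemical potential $\mu$ the thermal population has mean $\bar N+\zeta(2)\mu/\eps^2$ and variance $\zeta(2)/\eps^2$. This suggests the following probability densities on $u\ge0$:
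\begin{equation}
\cP(u)\propto
\begin{cases}
\exp\big[-(u-\Delta)^2/2\zeta(2)-\gamma u^2\big]&\text{in CE},\\[2pt]
\exp\big[bu-\gamma u^2\big],\quad\text{with }\ \zeta(2)b+\overline u=\Delta,&\text{in GCE}.
\end{cases}
\label{law}
\end{equation}
Here $\overline{u^q}=\int_0^\infty u^q\cP(u)du$, and $b<0$ is required if $\gamma=0$. The equation for $b$ has a unique solution, because its left side increases from $-\infty$ to $+\infty$ with slope at least $\zeta(2)$.

This argument proves nothing. For hard spheres the Hartree-Fock energy is infinite unless $v$ is replaced by a pseudopotential. Moreover, the interactions change the free energy by an amount of order $\sqrt N$, whereas Eq.~(\ref{law}) depends on terms of order one. Our result is that the conclusion is nevertheless correct.

\medskip\noindent
{\it Fix $K>0$, $\delta>0$ and an integer $q\ge1$. Suppose that $R\le K\lambda\eps$ and $|\Delta|\le K$. Then, as $\tau\to0$, in either ensemble,
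\begin{align}
\rho(r)\lambda^3&=g_{3/2}\big(e^{-\tau r^2/2\sigma^2}\big)+2\sqrt2\;\overline u\;e^{-r^2/\sigma^2}+O(N^{-1/6+\delta}),\label{main}\\
\big\langle(\eps\hat N_0)^q\big\rangle&=\overline{u^q}+O(N^{-1/6+\delta}).\label{moments}
\end{align}
Here $g_{3/2}(z)=\sum_{\ell\ge1}z^\ell/\ell^{3/2}$, and $\hat N_0$ counts the atoms in the oscillator ground state. The errors are uniform in $r$, $\Delta$ and $v$.}

\medskip

The proof uses the representation of the gas by Feynman cycles, or loops. We will estimate the probability of one and of two collisions, then treat the short loops, which form the thermal cloud, and then the long ones. The point is that the long loops have a total length of order $1/\eps$ and collide at a rate of order $\eps$. They therefore undergo only a few, almost independent, collisions.

From now on $\hbar=m=k_BT=1$, so that $\omega=\tau$ and $\lambda^2=2\pi$. We put
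\[
L=\ln(1/\tau),\qquad M=\lceil L^2/\tau\rceil .
\]
The positive constants $c$ and $C$ do not depend on $\tau$, $v$, $\Delta$ or the position. We write $A\prec B$, or $A=\Ot(B)$, if $|A|\le C_\delta\tau^{-\delta}B$ for every $\delta>0$. Thus $\eps M\prec\tau^{1/2}$, and the errors claimed above are $\Ot(\tau^{1/2})$. A quantity is called negligible if it is smaller than every power of $\tau$.

The ground state is $\phi(x)=(\tau/\pi)^{3/4}e^{-\tau x^2/2}$, and the one-body propagator is given by Mehler's formula
\begin{equation}
G_t(x,y)=\frac{\phi(x)\phi(y)}{(1-z^2)^{3/2}}\exp\Big[\tau\,\frac{2z\,x\cdot y-z^2(x^2+y^2)}{1-z^2}\Big],\qquad z=e^{-\tau t}.
\label{mehler}
\end{equation}
In particular $G_\ell(x,x)\le C(\ell^{-3/2}+\eps)$. Let $W^\ell_{xy}$ be the Feynman-Kac measure, of mass $G_\ell(x,y)$, on paths $X$ from $x$ to $y$ with integer duration $\ell$. We call $|X|=\ell$ the length of the path. Three kinds of paths will occur:
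\begin{itemize}
\item loops, with measure $\int dx\,W^\ell_{xx}$ of mass $Z_\ell$;
\item loops pinned at $x$, with measure $W^\ell_{xx}$;
\item open paths, with measure $\iint dx\,dy\,\phi(x)\phi(y)W^\ell_{xy}$ of mass 1.
\end{itemize}
An open path is a piece of the stationary Ornstein-Uhlenbeck process, and may be continued beyond its ends. The symbol $\E$ denotes the average over independent paths of given kinds and lengths, each with its normalized Gaussian law. Until the last step we assume $|x|\le\tau^{-2}$ for a pinned loop.

We cut every path at the multiples of $1/2$ into legs $X_i(s)$, $0\le s\le1/2$. Two distinct legs form a pair $\alpha=\{i,j\}$ if their starting times differ by an integer. For a pair we define
\[
D_\alpha=X_i-X_j,\qquad \chi_\alpha=1-\exp\Big[-\int_0^{1/2}v(|D_\alpha(s)|)\,ds\Big]\in[0,1].
\]
The Boltzmann factor $e^{-U(\xi)}$ of a set $\xi$ of paths is the product of $1-\chi_\alpha$ over all its pairs. Similarly, $e^{-U(\xi,\eta)}$ is the product over the pairs that join two sets $\xi$ and $\eta$.

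Let $\nu_\ell=\ell^{-1}\int dx\,W^\ell_{xx}$. For a set $\xi_0$ of additional paths we put
\[
\cZ(\xi_0)=\E\sum_{j\ge0}\frac1{j!}\int\prod_{i=1}^j\Big(\sum_{\ell\ge1}\nu_\ell(dX^{(i)})\Big)\;\Omega\;e^{-U(\xi_0\cup\{X^{(1)},\dots,X^{(j)}\})}.
\]
If $n_{\rm tot}$ is the total length, including that of $\xi_0$, then $\Omega=e^{\mu n_{\rm tot}}$ in GCE, and $\Omega$ is the indicator of $n_{\rm tot}=N$ in CE. Ginibre's representation of the reduced density matrices \cite{ginibre} states that $\cZ(\emptyset)$ is the partition function and that
\begin{align}
\rho(x)&=\sum_{\ell\ge1}G_\ell(x,x)\,\frac{\cZ(\text{one loop of length $\ell$ pinned at $x$})}{\cZ(\emptyset)},\label{gin1}\\
\langle\hat N_0(\hat N_0-1)\cdots(\hat N_0-q+1)\rangle&=q!\sum_{\ell_1,\dots,\ell_q\ge1}\frac{\cZ(\text{open paths of lengths }\ell_1,\dots,\ell_q)}{\cZ(\emptyset)}.\label{gin2}
\end{align}
A loop is called short if $\ell\le M$ and long otherwise. We write $\nu=\sum_{\ell\le M}\nu_\ell$.

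We will use two properties of the free paths. First, if a path is given outside a time interval of duration $2d$, each coordinate of the midpoint has conditional variance $\tanh(\tau d)/2\tau$. The conditional density of the midpoint is then at most
\begin{equation}
C(d^{-3/2}+\eps).\label{mid}
\end{equation}
Second, the paths lose memory in a time $M$. More precisely, the following laws are at negligible total variation distance from those of independent open paths: that of a loop, pinned or not, deprived of its first and last $M$ time units, and that of polynomially many pieces of an open path separated by gaps of at least $M$. Indeed, the ratio of the laws is made of factors $G_t(x,y)/\phi(x)\phi(y)$ and $Z_t$ with $t\ge M$, or of their inverses. By Eq.~(\ref{mehler}) these differ negligibly from 1 when $|x|,|y|\le\tau^{-2}$, and larger end points have negligible probability under $\phi^2$.

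\medskip

We now estimate the collisions. For a leg $i$, let
\[
Y_i=\int\nu(dX)\sum_{j\in X}\chi_{\{i,j\}},
\]
where $j$ runs over the legs of $X$ that pair with $i$. This is the mean number of collisions of $i$ with an ideal gas of short loops. If $\alpha$ lies on unpinned paths, $D_\alpha(s)$ is a centred Gaussian vector whose law does not depend on $s$. We denote its density at the origin by $p_\alpha$; it satisfies $p_\alpha\ge c\tau^3$. For a set of paths of total length at most $2L^2/\eps$, any leg $i$ and any pair $\alpha$ of this set, we claim that
\begin{align}
\E\chi_\alpha&=p_\alpha\lambda^3\eps\,[\gamma+O(\tau^{1/2})],\label{E1}\\
\E\Big[Y_i+\sum_{\beta\ni i}\chi_\beta\Big]&\prec\eps,\label{E2}\\
\E\Big[\chi_\alpha\Big(Y_i+\sum_{\beta\ni i,\ \beta\ne\alpha}\chi_\beta\Big)\Big]&\prec\eps^2p_\alpha .\label{E3}
\end{align}
In Eqs.~(\ref{E1}) and (\ref{E3}) the set consists of one or two unpinned paths. In Eq.~(\ref{E2}) it may contain any number of paths, at most one of them pinned.

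To prove Eq.~(\ref{E1}) we may take $v$ bounded, since $\chi_\alpha$ and $a$ converge monotonically when a truncation is removed. Let $f=1-w$ solve $\nabla^2f=vf$ with $f\to1$ at infinity. Then $\int vf=4\pi a$, and Newton's theorem gives $0\le w\le a/|x|$ and $|\nabla w|\le a/|x|^2$. Put $P_t=e^{t\nabla^2}$ and $A_t=P_t-e^{t(\nabla^2-v)}$. The kernel of $A_t$ is symmetric and nonnegative. The function $A_t1$ is bounded by the probability that Brownian motion reaches the ball of radius $R$ before time $t$, which is $(R/|x|)\,{\rm erfc}[(|x|-R)/2\sqrt t]$ outside the ball. Hence
\[
A_t1(x)\le C\min(1,\eps/|x|)\,e^{-|x|}\qquad(t\le1/2).
\]
For a plane wave $\psi=e^{i\mathbf k\cdot x}$ and $\psi_t=P_t\psi$, one has $(\partial_t-\nabla^2+v)(f\psi_t)=2\nabla w\cdot\nabla\psi_t$. We write Duhamel's formula for this equation with each of the two semigroups and subtract:
\[
A_t\psi=\int_0^tP_{t-s}(vf\psi_s)\,ds+A_t(w\psi)-2\int_0^tA_{t-s}(\nabla w\cdot\nabla\psi_s)\,ds .
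\]
By the preceding bounds, the last two terms have $L^1$ norm at most $C\eps^2L(1+|\mathbf k|)$. Integration against a second plane wave $\psi'$ therefore gives
\begin{equation}
\int\psi'A_{1/2}\psi=4\pi a\int_0^{1/2}\psi'_{1/2-s}(0)\,\psi_s(0)\,ds+O\big(\eps^2L(1+|\mathbf k|+|\mathbf k'|)\big).
\label{plane}
\end{equation}

Given their end points, the two legs of $\alpha$ are independent harmonic bridges, and $D=D_\alpha$ is a harmonic bridge for the reduced mass. The law of $D$ is thus Brownian measure with generator $\nabla^2$ and Lebesgue starting point, multiplied by
\[
\mathcal C\exp\Big[-Q\big(D(0),D(1/2)\big)-\frac{\tau^2}4\int_0^{1/2}D^2\Big],
\]
where $\mathcal C$ is a normalization constant. The quadratic form $Q(x,y)$ is the difference of two minima, both taken at $D(0)=x$ and $D(1/2)=y$: that of the action $\frac12\int(\dot X^2+\tau^2X^2)$ of the whole set, minus that of $\frac14\int(\dot D^2+\tau^2D^2)$. The first functional dominates the second, so $Q\ge0$. The four ends of the two legs are distinct even on the shortest loops, which is the reason for using legs of duration $1/2$. We may then test the action with the piecewise linear configuration equal to $x$ and $y$ at the ends of leg $i$ and to zero at all other cuts. This gives $Q\le C(x^2+y^2)$.

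It follows that $e^{-Q}$ is an average of $\psi(x)\psi'(y)$ over Gaussian wave vectors of bounded covariance, so that Eq.~(\ref{plane}) applies. Dropping the term $\tau^2\int D^2$ costs $O(\mathcal C\tau^2)$, because $\sup|D|^2$ has a bounded integral over the Brownian paths that meet the unit ball. With $\Phi(s)=\iint e^{-Q(x,y)}P_s(x,0)P_{1/2-s}(0,y)\,dx\,dy\ge c$, we obtain
\[
\E\chi_\alpha=\mathcal C\Big[4\pi a\int_0^{1/2}\Phi(s)\,ds+O(\tau^2)\Big],\qquad p_\alpha=\mathcal C\,[\Phi(s)+O(\tau^2)]\quad\text{for every }s .
\]
Since $2\pi a=\lambda^3\eps\gamma$, this is Eq.~(\ref{E1}).

For the two upper bounds, we divide $[0,1/2]$ into $\lceil\eps^{-2}\rceil$ equal intervals and let $s,s'$ run over their midpoints. A leg is called regular if it varies by less than $\eps L$ on each interval. Each coordinate of an increment has variance at most the elapsed time, and the mean of a pinned loop has speed at most $1/\tau$. By the Gaussian maximal inequality \cite{adler}, a leg is irregular with probability at most $C\eps^{-2}e^{-cL^2}$. This is negligible, and the quantities in Eqs.~(\ref{E2}) and (\ref{E3}) are bounded by powers of $1/\tau$, so we may restrict them to regular legs. Then, with $r_0=R+2\eps L$,
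\[
\chi_\beta\le\sum_s\mathbf 1\{|D_\beta(s)|\le r_0\},\qquad \sum_sr_0^3\prec\eps .
\]
The density of the ideal short loops is $\sum_{\ell\le M}G_\ell(x,x)\le C$. Therefore
\begin{equation}
Y_i\prec\eps\quad\text{for every regular leg }i,\label{Yreg}
\end{equation}
which settles the terms containing $Y_i$.

Equation~(\ref{E2}) now follows if the maximal densities of $D_\beta(s)$ have a sum $\Ot(1)$ over $\beta\ni i$. When $\beta$ joins two paths, one of them is unpinned and has variance at least $1/2\tau$, so the density is at most $C\eps$. When the two points lie on a path of length $\ell$ with time lag $d$, one of them is at time distance at least $d'/2$ from the other and from the pin, where $d'=\min(d,\ell-d)\ge1$. By Eq.~(\ref{mid}) the density is at most $C(d'^{-3/2}+\eps)$. The sum is $O(L^2)$, as required.

For Eq.~(\ref{E3}) we write $\beta=\{i,j\}$. The event $|D_\alpha(s)|\le r_0$ has probability at most $Cr_0^3p_\alpha$. We estimate the event $|D_\beta(s')|\le r_0$ by conditioning on three of the four points involved. Let $d_j$ be the time distance from leg $j$ to the nearest of $i$ and the legs of $\alpha$, capped at half the length of its path. If $d_j\ge1$, we leave $X_j(s')$ free. Its conditional density is at most $C(d_j^{-3/2}+\eps)$, and the sum of these bounds is $O(L^2)$. There remains a bounded number of legs $j$. For each of them, we leave free the point on a leg of $\beta$ that does not belong to $\alpha$. Its time distance to the three other points is at least $\|s\|+\|s'\|$, where $\|s\|=\min(s,1/2-s)$. Its conditional density is then at most $C\|s\|^{-3/4}\|s'\|^{-3/4}$, whose average over $s,s'$ is bounded. The total is $O(L^2r_0^6\eps^{-4}p_\alpha)$, which proves Eq.~(\ref{E3}).

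We will need the values of $p_\alpha$. Let
\[
y_d=\Big(\frac{\tau}{1-e^{-\tau d}}\Big)^{3/2}=\eps\sqrt{Z_d},\qquad J_{jk}=\int G_j(x,x)G_k(x,x)\,dx=\frac{y_jy_ky_{j+k}}{\lambda^3\eps^2}.
\]
Gaussian integration gives
\begin{equation}
p_\alpha=\begin{cases}
y_d/\lambda^3&\text{for a lag $d$ on an open path},\\
y_\ell/\lambda^3Z_\ell&\text{between an open path and a loop of length }\ell,\\
J_{jk}/Z_{j+k}&\text{for a lag $j$ on a loop of length }j+k,\\
J_{jk}/Z_jZ_k&\text{between loops of lengths $j$ and }k.
\end{cases}\label{palpha}
\end{equation}
We have $d^{-3/2}\le y_d\le(d^{-1}+\tau)^{3/2}$, and $\sum_{d>M}(y_d-\eps)$ is negligible. Consequently
\begin{equation}
y_d=d^{-3/2}[1+\Ot(\tau d)]\quad(d\le2M),\qquad\sum_{d\ge1}|y_d-d^{-3/2}-\eps|\prec\tau^{1/2}.
\label{yd}
\end{equation}

\medskip

We turn to the thermal cloud. Consider a gas $\eta$ of short loops, of total length $|\eta|$, in the presence of a fixed set $\xi$ of other paths. For complex $\mu$ with $|{\rm Re}\,\mu|\le1/M$, we write
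\[
[\![F]\!]=\sum_{j\ge0}\frac1{j!}\int\nu^{\otimes j}(d\eta)\,F(\eta)\,e^{\mu|\eta|-U(\eta)-U(\xi,\eta)},\qquad\Xi_\xi(\mu)=[\![1]\!].
\]
Singling out one loop gives the Georgii-Nguyen-Zessin identity \cite{gnz}
\begin{equation}
\Big[\!\!\Big[\sum_{X\in\eta}F(X,\eta\setminus X)\Big]\!\!\Big]=\int\nu(dX)\,e^{\mu|X|}\,[\![I(X,\eta)F(X,\eta)]\!],\qquad I(X,\eta)=e^{-U(X)-U(X,\eta\cup\xi)}.
\label{gnz}
\end{equation}
As $0\le I\le1$, the average of a nonnegative sum over one or two loops of $\eta$, at real $\mu$, is at most $C$ times its integral with $\nu$ or $\nu\otimes\nu$. We call this property domination.

Let $\sum^\circ_\alpha$ denote the sum over the pairs within one short loop, integrated with $\nu$, plus the sum over the pairs joining two short loops, integrated with $\frac12\nu\otimes\nu$. Let $\ell_\alpha$ be the total length of the loops that carry $\alpha$. The thermal population to first order in the collisions is
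\[
\cN(\mu)=\sum_{\ell\le M}Z_\ell e^{\mu\ell}-\sumo_\alpha\ell_\alpha e^{\mu\ell_\alpha}\,\E\chi_\alpha .
\]
With $Y_\xi=\sum_{i\in\xi}Y_i$, we claim that, uniformly in $\xi$ and $\mu$,
\begin{equation}
\Xi_\xi'(\mu)-\cN(\mu)\,\Xi_\xi(\mu)\prec M(1+Y_\xi)\,\Xi_\xi({\rm Re}\,\mu).
\label{ode}
\end{equation}

Let us first evaluate $\cN$. Two loops of lengths $j,k$ are joined by $2jk$ pairs. Within a loop of length $\ell$, summing over the pairs amounts to summing $\ell$ times over the lags $1,\dots,\ell-1$. Equation~(\ref{palpha}) then gives
\[
\sumo_\alpha F(\ell_\alpha)p_\alpha=\Big(\sum_{j+k\le M}+\sum_{j,k\le M}\Big)F(j+k)J_{jk}.
\]
By Eq.~(\ref{yd}),
\begin{equation}
\sumo_\alpha\ell_\alpha p_\alpha=\frac{2S+\Ot(\tau)}{\lambda^3\eps^2},\qquad\sumo_\alpha\ell_\alpha^2p_\alpha\prec\frac1{\eps^2},\qquad\sum_{\ell\le M}\ell Z_\ell=\frac{\zeta(2)+\Ot(\tau)}{\eps^2}.
\label{sums}
\end{equation}
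With Eq.~(\ref{E1}) we find $\cN(0)=\bar N+\Ot(M)$, $\eps^2\cN'(0)=\zeta(2)+\Ot(\tau)$ and $\cN''\prec\eps^{-2}$. Therefore
\begin{equation}
\cN(\mu)=\bar N+\zeta(2)\mu/\eps^2+\Ot(M)\qquad\text{for }|\mu|\le\eps L .
\label{Nmu}
\end{equation}

To prove Eq.~(\ref{ode}), we start from $\Xi'_\xi=\int\nu(dX)\,|X|e^{\mu|X|}[\![I(X,\eta)]\!]$. Put $h(X)=1-e^{-U(X,\xi)}$, so that $\int h\,d\nu\le Y_\xi$. By inclusion-exclusion,
\[
\Big|I(X,\eta)-1+\sum_\alpha\chi_\alpha\Big|\le h(X)+\sum_{\alpha\ne\beta}\chi_\alpha\chi_\beta ,
\]
where the pairs have one leg on $X$ and the other on $X$ or in $\eta$. To the terms $\chi_\alpha$ that join $X$ to a loop $X'\in\eta$ we apply Eq.~(\ref{gnz}) again, and we replace $I(X',\eta)$ by 1. Here $1-I(X',\eta)$ is at most $h(X')$ plus the sum of $\chi_\beta$ over the pairs with one leg on $X'$ and the other on $X'$ or in $\eta$. The terms we have kept add up to $\cN\,\Xi_\xi$.

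In the errors we take absolute values, bound $|X|$ by $M$ and use domination. After division by $CM\,\Xi_\xi({\rm Re}\,\mu)$ they are of three types. The term with $h(X)$ is at most $Y_\xi$. The term with $h(X')$ is at most $\int\nu(dX')h(X')\sum_{i\in X'}Y_i$, which is $\Ot(\eps MY_\xi)$ plus a negligible amount by Eq.~(\ref{Yreg}). All other terms contain two distinct pairs, the second of which has a leg on a loop carrying the first. By Eqs.~(\ref{E3}) and (\ref{sums}) they amount to $\Ot(\eps^2\sum^\circ_\alpha\ell_\alpha p_\alpha)=\Ot(1)$. This proves Eq.~(\ref{ode}).

In CE we need the probability $\Pi_\xi(j)$ that $|\eta|=j$ at $\mu=0$. Following an idea of Tikhomirov \cite{tikhomirov}, we regard Eq.~(\ref{ode}) as a differential equation for the characteristic function $\hat\Pi(\theta)=\Xi_\xi(i\theta)/\Xi_\xi(0)$. Let $\Theta(\theta)=i\int_0^\theta\cN(i\theta')d\theta'$. For $0\le\theta\le\pi$, the inequality $|\sin\ell\theta|\le\ell\sin\theta$ shows that the term $\ell=1$ dominates:
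\[
{\rm Re}\,\Theta'(\theta)=-{\rm Im}\,\cN(i\theta)\le-\frac{2-\zeta(2)-o(1)}{\eps^2}\sin\theta\le-\frac{\sin\theta}{3\eps^2}.
\]
Solving the differential equation, we get
\[
\int_0^\pi|\hat\Pi-e^{\Theta}|\,d\theta\prec M(1+Y_\xi)\int_0^\pi\!d\theta\int_0^\theta\!d\theta'\,e^{-(\cos\theta'-\cos\theta)/3\eps^2}.
\]
The double integral is $O(\eps^2L)$, since $\cos\theta'-\cos\theta\ge\frac2\pi(\theta-\theta')\sin\frac{\theta+\theta'}2$. The function $e^\Theta$ is negligible for $\theta\ge\eps L$. For smaller $\theta$, Eq.~(\ref{Nmu}) gives $\Theta=i\bar N\theta-\zeta(2)\theta^2/2\eps^2+\Ot(\tau^{1/2})$. Negative $\theta$ are obtained by conjugation, and Fourier inversion yields, uniformly in $j$ and $\xi$,
\begin{equation}
\Pi_\xi(j)=\eps\Big[\mathcal G\big(\eps(j-\bar N)\big)+\Ot\big(\tau^{1/2}(1+Y_\xi)\big)\Big],
\label{llt}
\end{equation}
where $\mathcal G$ is the centred Gaussian density of variance $\zeta(2)$.

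\medskip

We can now immerse the other paths in the thermal cloud. Take $\mu$ real and $O(\eps)$, and let $\langle\cdot\rangle_\eta$ be the average over the interacting short loops alone. The effective weight of a set $\xi$ is
\[
\Psi(\xi)=e^{-U(\xi)}\frac{\Xi_\xi(\mu)}{\Xi_\emptyset(\mu)}=\Big\langle\prod_\alpha(1-\chi_\alpha)\Big\rangle_\eta\le1,
\]
where $\alpha$ runs over the pairs of $\xi\cup\eta$ with at least one leg in $\xi$. Suppose that $\xi$ has $k$ paths, at most one of them pinned, and total length $n\le L^2/\eps$. We will show that
\begin{equation}
\E\Psi(\xi)=e^{-\kappa u-\gamma u^2}+\Ot(k\tau^{1/2}),\qquad u=\eps n .
\label{key}
\end{equation}

By domination and Eq.~(\ref{E2}), deleting all the factors that contain a given leg changes $\E\Psi$ by $\Ot(\eps)$. We delete in this way the first and last $M$ time units of every path, or the whole path if its length is at most $2M$. The cost is $\Ot(k\eps M)$. We do the same for a single open path of length $n$, divided into $k$ consecutive pieces with the same lengths. By the loss of memory, the remaining legs have the same law in the two cases, up to a negligible error. It is therefore enough to prove Eq.~(\ref{key}) when $\xi$ is one open path.

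For this we use the Chen-Stein method of Poisson approximation \cite{chen}, applied to the function $\mathcal F(t)=\E\langle\prod_\alpha(1-t\chi_\alpha)\rangle_\eta$ on $0\le t\le1$. Its derivative is
\[
\mathcal F'(t)=-\E\Big\langle\sum_\alpha\chi_\alpha\prod_{\beta\ne\alpha}(1-t\chi_\beta)\Big\rangle_\eta .
\]
When $\alpha$ joins $\xi$ to a loop $X\in\eta$, we apply Eq.~(\ref{gnz}) for the short loops alone. The loop $X$ is then independent of $\eta$, with measure $e^{\mu|X|}\nu(dX)$, and a factor $e^{-U(X)-U(X,\eta)}$ appears.

Let $V_\alpha$ consist of the legs of $\xi$ at time distance less than $M$ from a leg of $\alpha$, together with all the legs of $X$ if $X$ is present. It has $O(M)$ elements. We modify the term labelled by $\alpha$ in three steps. First, we remove every factor other than $\chi_\alpha$ that contains a leg of $V_\alpha$, including $e^{-U(X)-U(X,\eta)}$. By domination and Eq.~(\ref{E3}), this costs $\Ot(M\eps^2p_\alpha)$. Second, we factor out $\E\chi_\alpha$. The remaining product depends only on $\eta$ and on distant legs of $\xi$, so the error is negligible. Third, we restore the factors that are missing from $\mathcal F(t)$. By Eq.~(\ref{E2}) this costs $\Ot(M\eps)\,\E\chi_\alpha$, which is again $\Ot(M\eps^2p_\alpha)$. Thus
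\[
\mathcal F'+\Lambda\mathcal F\prec M\eps^2\sum_\alpha p_\alpha,\qquad\Lambda=\sum_\alpha\E\chi_\alpha,
\]
where the sums include the integration over $X$.

An open path contains $2(n-d)$ pairs of lag $d$, and forms $2n\ell$ pairs with a loop of length $\ell$. Equations (\ref{palpha}) and (\ref{yd}) give
\[
\lambda^3\eps\sum_\alpha p_\alpha=2\eps\sum_{d<n}(n-d)y_d+2\eps n\sum_{\ell\le M}e^{\mu\ell}y_\ell=u^2+4\zeta(3/2)u+\Ot(\tau^{1/2}).
\]
By Eq.~(\ref{E1}), $\Lambda=\kappa u+\gamma u^2+\Ot(\tau^{1/2})$. Since $\mathcal F(0)=1$ and $\mathcal F'+\Lambda\mathcal F\prec\tau^{1/2}$, Eq.~(\ref{key}) follows. Half of the term $\kappa u$ comes from the thermal loops. The other half, the exchange term, comes from collisions of the path with itself at short lags.

\medskip

It remains to sum over the long loops. Without interactions, their configurations of total length $n$ have a weight $c_n$ given by
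\[
\sum_{n\ge0}c_nz^n=\exp\sum_{\ell>M}\frac{Z_\ell z^\ell}{\ell}=\frac{\mathcal H(z)}{1-z},\qquad\ln\mathcal H(z)=-\sum_{\ell\le M}\frac{z^\ell}\ell+\sum_{\ell>M}\frac{(Z_\ell-1)z^\ell}{\ell}.
\]
The function $\mathcal H$ is analytic for $|z|<e^\tau$ and is $O(M)$ on $|z|=e^{1/M}$. The number $c_\infty=\mathcal H(1)$ lies between $c/M$ and $C/M$. Cauchy's formula gives $c_n=c_\infty+O(M^2e^{-n/M})$. Evaluating the series at $z=e^{-1/ML^2}$ gives $\sum_{n\le ML^2}c_n\le CL^2$. Together these imply
\begin{equation}
\sum_{n\ge0}|c_n-c_\infty|\prec Mc_\infty .\label{cn}
\end{equation}
If each configuration is also weighted by its number of loops, $c_n$ becomes $\sum_{M<\ell\le n}Z_\ell c_{n-\ell}/\ell$. The sum over $n\le L^2/\eps$ is then still $\Ot(c_\infty/\eps)$, so the factor $k$ in Eq.~(\ref{key}) costs only a logarithm.

Let $\xi$ now be the union of $\xi_0$ and of the long loops, and let $n$ be its total length. We first check that the terms with $n$ above a cut-off $n_1\le L^2/\eps$ are negligible. We compare them with $\Xi_\emptyset(\mu)$, where $\mu=0$ in CE, and we include the sums over lengths in Eqs.~(\ref{gin1}) and (\ref{gin2}). These bounds will hold for all $x$.

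In CE we take $n_1=L^2/\eps$ and drop all the interactions of $\xi$. The terms in question are then at most a power of $1/\tau$ times
\[
\sum_{j<N-n_1}\Pi_\emptyset(j)\le e^{\eps(N-n_1)}\,\frac{\Xi_\emptyset(-\eps)}{\Xi_\emptyset(0)}\le Ce^{-L^2}.
\]
The last inequality is obtained by integrating Eqs.~(\ref{ode}) and (\ref{Nmu}) from $-\eps$ to 0.

In GCE we write $\mu=\eps(b+\kappa)$. For the moment $(\gamma,b)$ is any point of a fixed compact subset of $\{\gamma>0\}\cup\{\gamma\ge0,\,b<0\}$. On such a set, either $\mu\le-c\eps$ or $\gamma\ge c$. In the first case we take $n_1=L^2/\eps$ again, and the factor $e^{\mu n}$ is sufficient.

In the second case we use the repulsion of each path by itself. Let $n_0=\lceil u_0/\eps\rceil$ with $u_0$ fixed, and $\Gamma(x,y)=\int W^{n_0}_{xy}(dX)\,e^{-U(X)}$. We have $0\le\Gamma\le G_{n_0}$, and $G_{n_0}-\phi\otimes\phi$ is negligible in $L^2$. The operator norm of $\Gamma$ therefore obeys
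\[
\|\Gamma\|^2\le\iint\Gamma\,G_{n_0}=\langle\phi,\Gamma\phi\rangle+o(1)\le e^{-\gamma u_0^2}+o(1).
\]
The last step is the proof of Eq.~(\ref{key}) with no short loops, which only replaces $\kappa$ by $\kappa/2$. For any $B$ we can thus choose $u_0$ such that $\|\Gamma\|\le e^{-B\eps n_0}$ for small $\tau$.

On a path of length $\ell\ge2M$, we keep only the interactions within each of $j=\lfloor(\ell-2M)/n_0\rfloor$ consecutive blocks of length $n_0$. Its kernel is then bounded by that of $G_M\Gamma^jG_{M'}$, with $M'\ge M$. For $t\ge M$ we have $\int G_t(x,y)^2dy\le C\eps$ and $\iint G_t^2\le C$. Hence the weights of a loop, a pinned loop and an open path are at most $C_Be^{-B\eps\ell}$ times $Z_\ell$, $G_\ell(0,0)$ and 1 respectively. The same holds trivially for $\ell<2M$. For any $B'$, the choice $B=B'+1$ bounds the sum over the long loops, with a factor $e^{B'\eps\ell}$ for each of them, by
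\[
\exp\sum_{\ell>M}\frac{Z_\ell}{\ell}e^{B'\eps\ell}\min(1,C_Be^{-B\eps\ell})\le\frac{C_{B'}}{\eps M}.
\]
The sum over the length of each path of $\xi_0$ contributes at most $C_{B'}/\eps$. In particular the partition function is finite. Since $B'$ is arbitrary, the terms with $n>n_1=\delta'L/\eps$ are negligible for any fixed $\delta'>0$. Below this cut-off $e^{\mu n}\le\tau^{-C\delta'}$. As $\delta'$ is arbitrarily small, this factor can be absorbed in the notation $\Ot$.

For $n\le n_1$, the sum over the short loops gives $\Xi_\emptyset(\mu)e^{\mu n}\Psi(\xi)$ in GCE and $\Xi_\emptyset(0)\Psi(\xi)\Pi_\xi(N-n)$ in CE. We insert Eqs.~(\ref{llt}) and (\ref{key}), noting that $\E Y_\xi\prec1$ by Eq.~(\ref{E2}). The leading terms are proportional to
\[
F(u)=\begin{cases}
\mathcal G(\Delta+\zeta(2)\kappa-u)\,e^{-\kappa u-\gamma u^2}=e^{-\kappa\Delta-\zeta(2)\kappa^2/2}\,\mathcal G(\Delta-u)\,e^{-\gamma u^2}&\text{in CE},\\
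e^{bu-\gamma u^2}&\text{in GCE}.
\end{cases}
\]
This function is unimodal and uniformly bounded, and $\int_0^\infty F\ge c$. If $\xi_0$ has total length $\ell\le n_1$, Eq.~(\ref{cn}) turns the sum over the long loops into
\[
\cZ(\xi_0)=\Xi_\emptyset\,c_\infty\Big[\int_{\eps\ell}^\infty F(u)\,du+\Ot(\tau^{1/2})\Big],
\]
with an additional overall factor $1/\eps$ in GCE. In both ensembles, therefore,
\begin{equation}
\frac{\cZ(\xi_0)}{\cZ(\emptyset)}=\int_{\eps\ell}^\infty\cP(u)\,du+\Ot(\tau^{1/2}).
\label{ratio}
\end{equation}

In GCE we still have to identify $b$. The same summation shows that the mean total length of the long loops is $[\overline u+\Ot(\tau^{1/2})]/\eps$. Given $\xi$, the mean of $|\eta|$ is $\Xi'_\xi/\Xi_\xi$. Equations (\ref{ode}) and (\ref{Nmu}) then give
\[
\eps(\langle N\rangle-N^*)=\zeta(2)b+\overline u+\Ot(\tau^{1/2}).
\]
The solution $b$ of Eq.~(\ref{law}) is continuous in $(\gamma,\Delta)$, including at $\gamma=0$. Together with a small fixed neighbourhood, it thus stays in a compact set of the kind used above. Since $\langle N\rangle$ increases with $\mu$ and $\zeta(2)b+\overline u$ has slope at least $\zeta(2)$, the true value of $b$ is within $\Ot(\tau^{1/2})$ of that solution. The difference can be absorbed in the error of Eq.~(\ref{ratio}).

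We finally insert Eq.~(\ref{ratio}) in Eq.~(\ref{gin1}). Since $\sum_{\ell\le n_1}G_\ell(0,0)\prec1$, we obtain
\[
\rho(x)=\sum_{\ell\le n_1}G_\ell(x,x)\int_{\eps\ell}^\infty\cP(u)\,du+\Ot(\tau^{1/2}).
\]
This also holds for $|x|>\tau^{-2}$, where $G_\ell(x,x)$ is negligible. By Eq.~(\ref{mehler}), uniformly in $x$,
\[
\lambda^3G_\ell(x,x)=\begin{cases}
\ell^{-3/2}\big[e^{-\ell\tau^2x^2/2}+O(\tau\ell)\big]&\text{for }\ell\le1/\tau,\\
O(\eps)&\text{for }1/\tau<\ell\le M,\\
2\sqrt2\,\eps\,e^{-\tau x^2}+\text{a negligible term}&\text{for }\ell>M.
\end{cases}
\]
In the first range the integral of $\cP$ is $1+O(\tau^{1/2})$, and we obtain the Bose function. The second range contributes $\Ot(\tau^{1/2})$. In the third, $\eps\sum_\ell\int_{\eps\ell}^\infty\cP=\overline u+\Ot(\tau^{1/2})$. This is Eq.~(\ref{main}). In Eq.~(\ref{gin2}) the sum is a Riemann sum over the simplex $\eps(\ell_1+\dots+\ell_q)<u$, of volume $u^q/q!$. The factorial moment is thus $\eps^{-q}[\overline{u^q}+\Ot(\tau^{1/2})]$. This gives Eq.~(\ref{moments}) and completes the proof.

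\medskip

Let us now look at the centre of the trap at threshold, $\Delta=0$. In CE the law (\ref{law}) is a half Gaussian, and Eq.~(\ref{main}) becomes
\begin{equation}
\rho(0)\lambda^3=\zeta(3/2)+\sqrt{\frac{8\pi}{3+\pi^2\gamma}}+O(N^{-1/6+\delta}).
\label{peakCE}
\end{equation}
For $\gamma=0$ this gives 5.51, a value that also follows from the known ideal-gas statistics \cite{kocharovsky}. In GCE we set $s=-b/2\sqrt\gamma>0$ and $\mathcal R(s)=e^{-s^2}/(\sqrt\pi\,{\rm erfc}\,s)-s$, so that $\overline u=\mathcal R(s)/\sqrt\gamma$. The result then takes the parametric form
\begin{equation}
\gamma=\frac{\mathcal R(s)}{2\zeta(2)s},\qquad\rho(0)\lambda^3=\zeta(3/2)+4\sqrt{\zeta(2)\,s\,\mathcal R(s)}+O(N^{-1/6+\delta}).
\label{peakGCE}
\end{equation}
As $s\to\infty$, we have $\gamma\to0$ and $s\mathcal R(s)\to1/2$, and we recover the value 6.24 of Ref.~\cite{hvb}. For large $\gamma$ both limiting curves behave as $\zeta(3/2)+\sqrt{8/\pi\gamma}$. The repulsion therefore restores Einstein's criterion and the agreement between the two ensembles at threshold.

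For $\Delta>0$ the most probable value of $u$ in CE is $\Delta/[1+2\zeta(2)\gamma]$. The denominator equals $1+1.16\,N^{2/3}a/\sigma$ and agrees with the one found by the largest-term approximation in the first paper of Ref.~\cite{xiong}. That approximation gives no condensate at threshold. The excess density in Eq.~(\ref{peakCE}) is entirely due to the fluctuations around the most probable value.

The exponent $1/6$ in the pair of estimates (\ref{main}) and (\ref{moments}) cannot be improved. For the ideal gas in GCE, with $\mu=O(\eps)$, one has exactly
\[
\rho(0)\lambda^3-2\sqrt2\,\eps\langle\hat N_0\rangle=(2\tau)^{3/2}\sum_{\ell\ge1}e^{\mu\ell}\big[(1-e^{-2\tau\ell})^{-3/2}-1\big].
\]
Setting $\mu=0$ costs $O(\tau)$. Since $\int_0^\infty[(1-e^{-t})^{-3/2}-1-t^{-3/2}]\,dt=2\ln2-2$, the right side equals $\zeta(3/2)-2(1-\ln2)\sqrt{2\tau}+o(\sqrt\tau)$. It thus contains a term of order $N^{-1/6}$.

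The crossover occurs for ordinary experimental parameters. With $a/\lambda=10^{-2}$, one has $\gamma\approx0.9$ for $10^4$ atoms and $\gamma\approx9$ for $10^6$ atoms. The leading terms of Eq.~(\ref{peakCE}) then give 4.1 and 3.1. These figures are only indicative, because $N^{-1/6}$ decreases slowly and we have not evaluated the constants in the errors. Our proof also requires a nonnegative potential and a bounded $\gamma$, so the limit of large $\gamma$ is taken after that of large $N$. It does not cover the limit $N\to\infty$ at fixed $a/\lambda$, where many modes fluctuate critically \cite{arnold}.

In conclusion, we have obtained the density and the ground-state statistics of a trapped repulsive gas across the threshold, with no approximation on the Hamiltonian. In this regime the result settles the question raised in Ref.~\cite{hvb}. The finite-size and interaction shifts may be added to locate the threshold, as in Eq.~(\ref{threshold}). The peak density, however, depends on the two effects jointly, through $N^{2/3}a/\sigma$. In CE half of the excess density is already lost at $\gamma=9/\pi^2$. At that point the relative temperature shift caused by the interactions is of order $N^{-1/2}$, still asymptotically smaller than the finite-size shift of order $N^{-1/3}$.

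\end{document}
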